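# The Kustin–Miller volume from a single Koszul cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito, Papadakis and Petrotou showed that the generic Artinian reduction of a graded Gorenstein algebra has a volume map that is canonical up to a scalar of the ground field. They gave three equivalent definitions of it and computed it for simplicial spheres and complete intersections. We prove all of this without unprojection theory, canonical modules or local duality. The proof rests on two short lemmas and gives a closed formula for the element of volume one.

## 1. The theorem

Let $k$ be any field, and let $S=k[x_1,\dots,x_m]/I$ be a standard graded algebra of Krull dimension $d\ge1$. Let $\theta=(\theta_{ij})$ be a $d\times m$ matrix of indeterminates. Put
$$P=k[\theta],\qquad E=k(\theta),\qquad R=k[x,\theta],\qquad f_i=\sum_j\theta_{ij}x_j .$$
The *generic polynomial reduction* and the *generic Artinian reduction* of $S$ are
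$$T=S[\theta]/(f_1,\dots,f_d),\qquad A=T\otimes_PE .$$

For a commutative $k[x]$-algebra $B$, write
$$\operatorname{Soc}B=\{b\in B: x_1b=\dots=x_mb=0\}.$$
The object of study is $L=\operatorname{Soc}T$, denoted $N_{up}/I_{up}$ in [APP]. It is a module over $R/(x)=P$.

For a tuple $\sigma=(j_1,\dots,j_d)$, put $x_\sigma=x_{j_1}\cdots x_{j_d}$, and let $[\sigma]$ be the minor of $\theta$ on these columns.

The paper [APP] normalizes the volume by a generator of $L$, and also by each of the following two elements of $T$.

- **By unprojection.** Let $z$ be a new variable and $J=(x_1,\dots,x_m,z)\subset T[z]$. Suppose that $\varphi$ and the inclusion generate $\operatorname{Hom}_{T[z]}(J,T[z])$. Let $h'\in T$ be the constant term of $\varphi(z)$.
- **By resolutions.** Let $F$ and $C$ be the minimal free resolutions of $T$ and $R/(x)$ over $R$. Let $\rho:F\to C$ lift the surjection $T\to R/(x)$. When $F_m\cong C_m\cong R$, let $h''\in T$ be the class of $\rho_m(1)$.

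**Theorem** (Adiprasito–Papadakis–Petrotou). *Let $S$ be Gorenstein.*

**(a)** *The $P$-module $L$ is free of rank one. Its generator $h$ is unique up to $k^\times$, and is an $E$-basis of $\operatorname{Soc}A=A_e$, the top graded piece of $A$. Thus $\operatorname{vol}(h)=1$ defines an isomorphism $\operatorname{vol}:A_e\to E$, canonical up to $k^\times$.*

**(b)** *The elements $h'$ and $h''$ exist, and for all choices they lie in $k^\times h$. Thus the three normalizations agree up to $k^\times$.*

**(c)** *If $S$ is the face ring of a simplicial sphere and $\sigma$ is an ordered facet, one can take $h=[\sigma]x_\sigma$.*

**(d)** *If $I$ is generated by a homogeneous regular sequence $g_1,\dots,g_{m-d}$, and $(g,f)^{\mathsf t}=Mx^{\mathsf t}$ for a matrix $M$ over $R$, one can take $h=\det M$.*

In [APP], part (a) is Theorem 5.1 with the cyclicity statement preceding it, Proposition 2.12 and Remark 3.2. Parts (b), (c) and (d) are Theorem 3.8, Theorem 6.2 and Proposition 5.2.

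### Previous proofs

The proof of (a) in [APP] first computes $\dim T$ by a field extension and a general specialization. It then develops degenerate Kustin–Miller unprojection (Propositions 4.1–4.7 and Theorem 4.8), starting from the duality sequence of Papadakis and Reid [PR]. The comparison with $h''$ is referred to the general theory of unprojection. Part (c) takes ten further propositions, which use four free resolutions and two results of [PP].

Two later papers treat the volume map by local duality. Adiprasito, Katz, Oba, Papadakis and Petrotou define it as the inverse of a trace map of canonical modules [AKOPP, §2]. Pochekai shows that the last comparison map gives a socle generator [Po, Lemma 2.2]. These two arguments concern Artinian algebras over a field and do not describe the $P$-module $L$.

Once $T$ is known to be Gorenstein of dimension $dm$, one can also get the cyclicity of $L$ from the change-of-rings theorem for canonical modules [BH, Theorem 3.3.7]. That moves the work into duality theory and does not identify the generator.

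### What is new

We compute $L$ directly from the Koszul complex of $S$, which does not involve $\theta$. That complex has one-dimensional cohomology in degree $d$. If the cocycle $w=\sum_\sigma w_\sigma e_\sigma$ represents a nonzero class, we show that $L$ is generated by
$$\boxed{\,h=\sum_{|\sigma|=d}[\sigma]\,w_\sigma\,}\tag{1}$$

The only homological tool needed for (1) and (a) is the long exact cohomology sequence. Parts (c) and (d) then take a few lines each, and (b) is a direct check. Section 4 shows that the same proof covers Cohen–Macaulay algebras and non-generic parameters. It also recovers the formula of [APP] for lattice spheres.

The two lemmas are classical, and we prove them in full. Lemma 1 is the depth sensitivity of the Koszul complex [BH, Theorem 1.6.16] with the isomorphism written out. Its case $r=m$ goes back to Wiebe [Wi]. Lemma 2 is a case of McCoy's theorem [Mc], and we use it as in the theory of polynomial grade [No, Chapter 5].

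## 2. Two lemmas

Let $B$ be a commutative $k[x]$-algebra. Its Koszul complex $K(B)$ is the exterior algebra over $B$ on $e_1,\dots,e_m$, with differential
$$w\mapsto\xi\wedge w,\qquad \xi=\sum_jx_je_j .$$
Write $H^i(B)$ for its cohomology. Then $H^0(B)=\operatorname{Soc}B$, and $H^i(B[t])=H^i(B)[t]$ for any set $t$ of new variables.

We write $e_\sigma=e_{j_1}\wedge\dots\wedge e_{j_r}$ for $\sigma=(j_1,\dots,j_r)$, and expand elements of $K(B)$ over increasing tuples. A sequence is *regular* if each term is a nonzerodivisor modulo the preceding ones.

**Lemma 1.** *Let $g_1,\dots,g_r$ be a regular sequence in $B$, with $g_i=\sum_ja_{ij}x_j$ and $a_{ij}\in B$. Then $H^i(B)=0$ for $i<r$, and there is a $B$-linear isomorphism*
$$H^r(B)\xrightarrow{\ \sim\ }\operatorname{Soc}\bigl(B/(g_1,\dots,g_r)\bigr),\qquad \sum_\sigma w_\sigma e_\sigma\longmapsto\sum_\sigma\det(a_\sigma)\,w_\sigma ,$$
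*where $a_\sigma$ is the submatrix of $(a_{ij})$ on the columns $\sigma$.*

*Proof.* We use induction on $r$. The case $r=0$ is trivial, so let $r\ge1$.

Let $\iota_i$ be the $B$-linear antiderivation of $K(B)$ with $\iota_i(e_j)=a_{ij}$. Since $\iota_1\xi=g_1$, every cocycle $w$ satisfies
$$\xi\wedge\iota_1w=g_1w.\tag{2}$$
So $g_1$ kills all $H^i(B)$. Put $B'=B/(g_1)$. The long exact sequence of $0\to B\xrightarrow{g_1}B\to B'\to0$ therefore breaks into the exact sequences
$$0\to H^{i-1}(B)\to H^{i-1}(B')\xrightarrow{\ \delta\ }H^i(B)\to0 .$$

By induction, the middle term vanishes for $i<r$. Hence $H^i(B)=0$ for $i<r$, and so $\delta$ is bijective for $i=r$. By (2), its inverse is induced by $\iota_1$.

Compose this inverse with the isomorphism for $g_2,\dots,g_r$ in $B'$. Expanding $\det(a_\sigma)$ along its first row gives the stated formula. ∎

**Lemma 2.** *If $\operatorname{Soc}B=0$, then $f=\sum_jt_jx_j$ is a nonzerodivisor in the polynomial ring $B[t_1,\dots,t_m]$.*

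*Proof.* Otherwise choose $u\ne0$ with $fu=0$ and with as few terms as possible. Fix $j$. Looking at the highest power of $t_j$ in $fu=0$, we see that $x_j$ kills the terms of $u$ of highest $t_j$-degree. So $x_ju$ has fewer terms than $u$. It is also killed by $f$, so $x_ju=0$.

This holds for every $j$. Hence all coefficients of $u$ lie in $\operatorname{Soc}B=0$, a contradiction. ∎

## 3. Proof of the theorem

### Part (a) and formula (1)

That $S$ is Gorenstein means that it has a regular sequence $\ell_1,\dots,\ell_d$ of forms of positive degree with $\operatorname{Soc}(S/(\ell))\cong k$. The forms need not be linear, so $k$ may be finite. Lemma 1 gives
$$H^i(S)=0\quad(i<d),\qquad H^d(S)\cong k.\tag{3}$$

We claim that $f_1,\dots,f_d$ is regular in $S[\theta]$. Let $B_r$ be the polynomial ring over $S$ in the first $r$ rows of $\theta$. Suppose that $r<d$ and that $f_1,\dots,f_r$ is regular in $B_r$. By Lemma 1 and (3),
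$$\operatorname{Soc}\bigl(B_r/(f_1,\dots,f_r)\bigr)\cong H^r(B_r)=0 .$$
Adjoin the next row of $\theta$. By Lemma 2, the sequence $f_1,\dots,f_{r+1}$ is regular in $B_{r+1}$. The claim follows by induction.

Now Lemma 1, applied to $f_1,\dots,f_d$, gives
$$H^d(S)\otimes_kP=H^d(S[\theta])\xrightarrow{\ \sim\ }L,\qquad w\otimes1\longmapsto\sum_\sigma[\sigma]\,w_\sigma.\tag{4}$$
By (3), $L$ is free of rank one with generator (1). The generator is unique up to $P^\times=k^\times$.

Localization is exact, so $\operatorname{Soc}A=L\otimes_PE$ has basis $h$. Finally, $A$ is Artinian, being the quotient of $S\otimes_kE$ by a regular sequence of $d$ linear forms. Its top graded piece $A_e$ is nonzero and lies in $\operatorname{Soc}A$, so the two are equal. ∎

### Part (c)

Let $S$ be the face ring of a simplicial $(d-1)$-sphere $D$. Following Hochster [Ho], give $K(S)$ the $\mathbb Z^m$-grading with $\deg e_j=-\deg x_j$. The differential preserves this grading. The summand of degree zero has basis $\{x_\tau e_\tau:\tau\in D\}$, and it is the augmented simplicial cochain complex of $D$.

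For a facet $\sigma$, the cochain $w=x_\sigma e_\sigma$ has top dimension, so it is a cocycle. It takes the value $\pm1$ on the fundamental cycle of $D$, so it is not a coboundary. Formula (1) gives $h=[\sigma]x_\sigma$. ∎

### Part (d)

The sequence $g_1,\dots,g_{m-d},f_1,\dots,f_d$ is regular in $R$, by the claim in (a). The module $H^m(R)$ is generated by $e_1\wedge\dots\wedge e_m$. The isomorphism $H^m(R)\to L$ of Lemma 1 sends this element to $\det M$. ∎

### Part (b): the element $h'$

Let $\varphi:J\to T[z]$ be a homomorphism and put $v=\varphi(z)$. Then $z\varphi(b)=bv$ for all $b\in J$. Since $z$ is a nonzerodivisor, $v$ determines $\varphi$. Also $x_jv\in zT[z]$ for all $j$, which says that the constant term of $v$ lies in $L$. Conversely, every such $v$ defines a homomorphism $b\mapsto bv/z$.

So evaluation at $z$ gives
$$\operatorname{Hom}_{T[z]}(J,T[z])\cong L\oplus zT[z]\subset T[z],$$
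and the multiples of the inclusion correspond to $zT[z]$. Hence $\varphi$ and the inclusion generate if and only if the constant term of $\varphi(z)$ generates $L$. By (a), such $\varphi$ exist, and $h'\in k^\times h$. ∎

### Part (b): the element $h''$

We dualize the comparison map, an idea familiar from linkage [PS]. Let $G$ be the minimal free resolution of $S$ over $k[x]$. We need the standard fact that $G$ has length $m-d$, ends in rank one, and has a dual $G^*$ that again resolves $S$.

Here is its proof. Since $H^i(S)\cong\operatorname{Tor}^{k[x]}_{m-i}(S,k)$, the first two assertions restate (3). Since $I$ has grade $m-d$, we have $\operatorname{Ext}^i_{k[x]}(S,k[x])=0$ for $i<m-d$. So $G^*$ resolves a cyclic module $k[x]/I'$. A polynomial kills a module exactly when it acts null-homotopically on a free resolution. This condition is preserved by dualizing, so $I'=I$.

As $f$ is regular in $S[\theta]$, the resolution $F$ is the tensor product of $G[\theta]$ with the Koszul complex on $f$. The resolution $C$ is the Koszul complex on $x$. Koszul complexes are self-dual. Therefore $F$ and $C$ have length $m$ and end in rank one, and $F^*$ and $C^*$ again resolve $T$ and $R/(x)$.

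The dual map $\rho^*:C^*\to F^*$ thus lifts a homomorphism $R/(x)\to T$ with $1\mapsto h''$. So $h''\in L$, and $h''=ph$ for some $p\in P$.

Lift the homomorphism $1\mapsto h$ to a chain map $\gamma:C^*\to F^*$. Then $\rho^*-p\gamma$ lifts zero, so it is null-homotopic. Its component $C_0^*\to F_0^*$ at the far end therefore factors through the differential $C_0^*\to C_1^*$, whose entries are the $x_j$. Identifying $C_0^*=F_0^*=R$, we get
$$p\,\gamma_0\equiv\rho_0\equiv1\pmod{(x)} .$$
So $p$ is a unit of $R/(x)=P$, that is, $p\in k^\times$. This completes the proof of the theorem. ∎

## 4. Further consequences

Question 2.18 of [APP] asks when minimal generators of $L$ give a basis of $\operatorname{Soc}A$. This holds for every Cohen–Macaulay algebra, and the basis specializes to every linear Artinian reduction.

**Corollary 3.** *Let $S$ be Cohen–Macaulay of type $t$. Then $L$ is a free $P$-module of rank $t$. Let $k'\supseteq k$ be a field, and let $a$ be a $d\times m$ matrix over $k'$ whose rows define a linear system of parameters of $S\otimes_kk'$. Then substituting $\theta=a$ turns any basis of $L$ into a basis of the socle of the corresponding Artinian reduction. In particular, this applies to $A$.*

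*Proof.* In (3) we now have $H^d(S)\cong k^t$, and the proof of (4) is unchanged. The given system of parameters is regular in $S\otimes_kk'$. The isomorphism that Lemma 1 attaches to it is (4) with $\theta=a$. ∎

Next let $\Sigma$ be an oriented $(d-1)$-sphere that is a polyhedral complex of lattice polytopes with the integer decomposition property. Its toric face ring $S$ has a basis of monomials $x^a$, indexed by the lattice points of the cones over the cells. The product $x^ax^b$ is $x^{a+b}$ if $a$ and $b$ lie in a common cone, and is zero otherwise. The variables $x_p$ correspond to the lattice points $p$ of $\Sigma$. As in [APP], we take from the literature that $S$ is Gorenstein of dimension $d$ ([BBR]; see also [APP2, §2]).

Fix a flag of cells $\emptyset=\tau_0\subset\tau_1\subset\dots\subset\tau_d$ with $\dim\tau_i=i-1$. Call a tuple $\sigma=(p_1,\dots,p_d)$ of lattice points *coherent* if $p_i\in\tau_i\setminus\tau_{i-1}$ for all $i$.

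The next result is the identity in [APP, Corollary 8.2], obtained there by iterated coning and a relative normalization. Related flag determinants occur in the theory of toric residues [KS].

**Corollary 4.** *The element $\sum_{\sigma\text{ coherent}}[\sigma]x_\sigma$ generates $L$. It is the same for all positively oriented flags.*

*Proof.* Put
$$\xi_i=\sum_{p\in\tau_i\setminus\tau_{i-1}}x_pe_p,\qquad w=\xi_1\wedge\dots\wedge\xi_d=\sum_{\sigma\text{ coherent}}x_\sigma e_\sigma .$$
A cell that contains a coherent tuple contains $\tau_1,\tau_2,\dots,\tau_d$ in turn, so it equals $\tau_d$. Hence $x_qw=0$ for $q\notin\tau_d$, and
$$\xi\wedge w=(\xi_1+\dots+\xi_d)\wedge w=0 .$$

Triangulate $\Sigma$ without new vertices, and let $\mu=\sum\mu_\sigma\sigma$ be the fundamental cycle. Define a linear form on $K^d(S)$ by
$$\lambda\Bigl(\sum_\sigma v_\sigma e_\sigma\Bigr)=\sum_{\sigma}\mu_\sigma\cdot(\text{coefficient of }x_\sigma\text{ in }v_\sigma),$$
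where the right-hand sum runs over the facets of the triangulation.

This form kills coboundaries. Indeed, let $\pi$ be a $(d-1)$-tuple. An equality $x_qx^a=x_qx_\pi\ne0$ forces $x^a=x_\pi$, by cancellation in the smallest cone containing the exponent of the product. So $\lambda(\xi\wedge x^ae_\pi)$ is zero unless $x^a=x_\pi$. In that case it equals $\sum_q\mu_{(q,\pi)}$, which vanishes because $\mu$ is a cycle.

Exactly one facet of the triangulation is coherent, because $\tau_1$ is a vertex and each top simplex of $\tau_{i-1}$ lies in exactly one top simplex of $\tau_i$. So $\lambda(w)=\pm1$, according to the orientation of the flag. Since $H^d(S)$ is one-dimensional, the class of $w$ is nonzero and depends only on this sign. Apply (1). ∎

## Appendix. The auxiliary local theorem of [APP]

Our proof bypasses Theorem 4.8 of [APP], so this appendix is not used above. We include a direct proof for completeness.

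Let $(B,\mathfrak n,\kappa)$ be a Gorenstein local ring of dimension $n$, and let $\bar B=B/\mathfrak a$ be Gorenstein of the same dimension. The theorem makes two assertions about $N=(0:_B\mathfrak a)=\operatorname{Hom}_B(\bar B,B)$:

1. The module $N$ is cyclic.
2. If $u$ generates $N$, then $b\mapsto bu/z$ and the inclusion generate $\operatorname{Hom}_{B[z]}((\mathfrak a,z),B[z])$.

Our computation for $h'$ proves the second assertion, since it works for any ring and any ideal. The first has the following standard proof.

If $n=0$, then $\operatorname{Hom}_B(-,B)$ is exact. Generators $y_1,\dots,y_s$ of $\mathfrak n$ give an exact sequence $0\to\kappa\to\bar B\to\bar B^s$. Its dual $N^s\to N\to\kappa\to0$ shows that $N/\mathfrak nN\cong\kappa$, so $N$ is cyclic.

Let $n>0$. For a Cohen–Macaulay module $W$ of dimension $r$, we have $\operatorname{Ext}^i_B(W,B)=0$ when $i>n-r$. For $r=0$ this holds because $B$ has injective dimension $n$. The general case follows by induction, using a nonzerodivisor on $W$ and Nakayama's lemma. In particular $\operatorname{Ext}^1_B(\bar B,B)=0$.

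Choose $y\in\mathfrak n$ regular on both $B$ and $\bar B$. The vanishing gives $N/yN\cong\operatorname{Hom}_{B/yB}(\bar B/y\bar B,B/yB)$. This module is cyclic by induction on $n$, so $N$ is cyclic by Nakayama's lemma. ∎
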